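\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Var}{{\rm Var}}

\title{Open system with an arbitrary intrinsic spectrum:\\
Fluctuations of resonance widths at the superradiance transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fluctuations of resonance widths are studied for a time-reversal
invariant open system with $M$ equivalent channels and Gaussian decay
amplitudes. The intrinsic spectrum is any stationary sequence of
levels with a self-averaging density. Near the superradiance
transition the problem is reduced to a single complex symmetric
Gaussian matrix of size $M$. The width variance is proved to diverge
at the transition for every $M$ and every such spectrum, and its
leading coefficient is shown to be minimal for fully chaotic dynamics.
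For a class of spectra that includes the regular, chaotic and standard
intermediate ones, the critical width distribution and the leading
divergence of its moments are found exactly. They depend on the
intrinsic dynamics only through the level compressibility. At fixed
coupling and $M\to\infty$, the width distribution is proved to have a
limit that is independent of the spectrum and has a nonzero relative
variance.
\end{abstract}

\maketitle

\section{Introduction}

The statistical description of reactions going through many
overlapping resonances needs some input on their widths. In Ericson
theory \cite{ericson} a total width is regarded as a sum of $M$
independent partial widths. Its relative variance is then $2/M$, and
for many channels all widths can be replaced by their mean value. This
argument leaves out the interaction of resonances through the
continuum. That interaction is contained in the effective
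non-Hermitian Hamiltonian \cite{MW}. It leads to the superradiance
transition \cite{SZ} at the coupling $\kappa=1$, where the
transmission coefficient $T$ reaches unity.

Celardo, Izrailev, Zelevinsky and Berman \cite{CIZB} tested the
assumption of equal widths for fermions with a random two-body
interaction and found that it fails. Their simulations led to three
conclusions. The relative variance of the widths diverges at
$\kappa=1$ for any number of channels and any interaction strength. It
is larger when the intrinsic motion is more regular. At strong
coupling it does not fall off as $1/M$. Analytical support was given
for two channels and the Gaussian Orthogonal Ensemble (GOE).

The nonperturbative theory of widths, recently reviewed in
Ref.~\cite{review}, has been developed mostly for complete chaos. The
width distribution is known for the unitary ensemble \cite{FS} and, as
a threefold integral, for the GOE \cite{SFT}. The many-channel limit
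of the Gaussian ensembles is also known \cite{haake,FS}. For a
Poissonian spectrum, Ref.~\cite{gorin} treats the limits of weak and
strong coupling and follows the critical region numerically. To our
knowledge, the dependence of the critical width fluctuations on the
level statistics has not been derived.

In the present work we prove the three conclusions of Ref.~\cite{CIZB}
in the infinite resonance model, the second one in the critical
region, and make them quantitative. The central formula is
\begin{equation}
\frac{\Var(\Gamma)}{\av{\Gamma}^2}\simeq
\frac{A_M+2\chi/M}{(1-T)\ln^2(1-T)},\qquad \kappa\to1,  \label{main}
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one.
Here $\chi$ is the level compressibility, equal to $0$ for the GOE and
to $1$ for a Poissonian spectrum, and $A_M>1+1/M$ is an explicit
number. We also find the critical form of the whole distribution, and
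show that no spectrum gives asymptotically smaller moments than the
GOE.

Two ideas are taken from earlier work. The density of poles is
extracted from the average logarithm of the scattering determinant at
complex energy, as in the theory of disordered samples \cite{FST}.
Broad resonances at critical coupling are attributed to small
fluctuations of a Green function, as in the studies of rank-one
deformations of random matrices \cite{rankone}. To evaluate $A_M$ we
use the eigenvalue density of complex symmetric matrices found by
Akemann, Fyodorov and Savin \cite{AFS}. The main new step is the
reduction formula (\ref{reduction}), which holds for an arbitrary
spectrum.

\section{The model}

\subsection{Hamiltonian}

In the eigenbasis of the closed system, with levels $E_j$, the
effective Hamiltonian is
\begin{equation}
{\cal H}_{jk}=E_j\delta_{jk}
-i\,\frac{\kappa D}{\pi}\sum_{c=1}^M a_j^ca_k^c,
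\qquad T=\frac{4\kappa}{(1+\kappa)^2}.                  \label{H}
\end{equation}
The amplitudes $a_j^c$ are independent real standard Gaussian
variables, independent of the levels. We collect them into columns
$a_j$ of length $M$. This is the ensemble of amplitudes and the
definition of $\kappa$ used in Ref.~\cite{CIZB}. The mean level
spacing is set to $D=1$.

We work with infinitely many resonances and a constant level density,
so that edge effects are absent. The levels are nondegenerate and form
a stationary random sequence on the real line. Let $\delta n(L)$ be
the fluctuating part of the staircase function counted from the
origin. The only general assumption is that the number variance is
finite and the density is {\sl self-averaging},
\begin{equation}
\Sigma^2(L)=\av{\delta n(L)^2}=o(L^2),\qquad L\to\infty. \label{self}
\end{equation}
Angular brackets denote the full average, and $\av{\ldots}_a$ the
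average over the amplitudes at fixed levels. The letters $C,c$ in
estimates stand for positive constants.

\subsection{Scattering matrix}

The scattering matrix is $S=(1-iK)/(1+iK)$, where
$K({\cal E})=(\kappa/\pi)\sum_ja_ja_j^T/({\cal E}-E_j)$. At the
complex energy ${\cal E}=E-iy$ it is convenient to use the variable
$w=y+iE$ and to write $K=i\kappa Z$,
\begin{equation}
S=\frac{1+\kappa Z}{1-\kappa Z},\qquad
Z(w)=\sum_jg_j\,a_ja_j^T,\qquad g_j=\frac{1}{\pi(w-iE_j)}. \label{Z}
\end{equation}
The resonances are the zeros $w_r=\Gamma_r/2+iE_r$ of
$\det(1-\kappa Z)$ in the half-plane $y>0$. We also need the
fluctuating part of the trace of the intrinsic Green function,
\begin{equation}
\xi(w)=\sum_jg_j-1.                                      \label{xi}
\end{equation}

Both sums are limits of the sums over $|E_j|<L$. To see that they
exist, recall that the variance of $\sum_jf(E_j)$ equals
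$\int|\hat f(k)|^2\sigma(dk)$, where the form factor obeys
$\int\sigma(dk)/(1+k^2)<\infty$ \cite{DVJ}. Condition (\ref{self})
says that $\sigma$ has no atom at $k=0$. The Fourier transform of the
part $|E_j|>L$ of Eq.~(\ref{xi}) is bounded by $C\min(1,1/|k|L)$, so
$\xi$ converges in the mean square. So does $\sum_jg_j(a_ja_j^T-1)$,
whose terms are uncorrelated. The transform of the full sum has the
modulus $2e^{-|k|y}$ on one half-line and vanishes on the other.
Therefore
\begin{equation}
\av{|\xi|^2}\to0,\qquad \av{|y\xi'|^2}\to0,\qquad
\av{\|Z-1\|^2}\to0\qquad (y\to\infty).                   \label{decay}
\end{equation}
The series for $Z(w)-Z(w')$ converges absolutely. Hence $Z$ is
meromorphic in the whole plane and stationary under shifts of $E$. Its
Hermitian part is positive for $y>0$ and vanishes at $y=0$.

\section{Classes of intrinsic spectra}

The lower bounds below require only Eq.~(\ref{self}). For exact
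critical asymptotics more information is needed. We call a spectrum
{\sl diffusive}, with compressibility $\chi\ge0$, if for $L\to\infty$:

(i) the finite-dimensional distributions of $\delta n(Lt)/\sqrt L$
tend to those of a two-sided Brownian motion with variance $\chi|t|$;

(ii) $\av{|\delta n(L)|^\nu}=O(L^{\nu/2})$ for some $\nu>2$.

In this case $\Sigma^2(L)/L\to\chi$. The usual model spectra are
diffusive, with any $\nu$. One has $\chi=1$ for the Poissonian
sequence, $\chi=1/2$ for the semi-Poissonian one (every second
Poissonian level), and $\chi=0$ for a randomly shifted equidistant
one. For the GOE, $\Sigma^2\propto\ln L$ gives (i) with $\chi=0$.
Property (ii) holds because every second level of two superimposed GOE
sequences forms a sequence of the unitary ensemble \cite{dyson}, for
which the number of levels in an interval is a sum of independent
Bernoulli variables \cite{HKPV}. For an independent superposition of
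Poissonian and GOE levels \cite{BR}, $\chi$ is the fraction of the
former.

Integration by parts in Eq.~(\ref{xi}) gives
\begin{equation}
\sqrt{\pi y}\,\xi(y)=-\int dt\,\gamma'(t)\,
\frac{\delta n(yt)}{\sqrt y},\qquad
\gamma(t)=\frac{1}{\sqrt\pi\,(1-it)}.
\end{equation}
By (ii) and stationarity, an increment of $\delta n(yt)/\sqrt y$ over
an interval $\Delta t$ has an $L^\nu$ norm of at most
$C(\sqrt{\Delta t}+y^{-1/2})$. Thus the integral is bounded in $L^\nu$
and can be approximated by finite Riemann sums, to which (i) applies.
Since $\int|\gamma|^2dt=1$ and $\int\gamma^2dt=0$, a diffusive
spectrum satisfies
\begin{equation}
\sqrt{\pi y}\,\xi(y)\to\sqrt\chi\,\omega\ \ \mbox{in distribution},
\qquad \sup_{y\ge1}\av{|\sqrt y\,\xi|^\nu}<\infty,       \label{clt}
\end{equation}
where $\omega$ is a circular complex Gaussian variable with
$\av{|\omega|^2}=1$.

\section{Average logarithm of the determinant}

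All information on the width distribution is contained in the function
\begin{equation}
\Phi(y)=\av{\ln|\det(1-\kappa Z(y))|}.
\end{equation}
In this and the next section $M$ is fixed.

\subsection{Reduction to a Gaussian matrix}

Let $G$ be the complex symmetric Gaussian $M\times M$ matrix with zero
mean and
\begin{equation}
\av{G_{ab}G_{cd}^*}=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc},
\qquad \av{G_{ab}G_{cd}}=0.
\end{equation}
Denote by $\mu_c$ the eigenvalues of $G+\sqrt\chi\,\omega$, where the
scalar $\omega$ is independent of $G$. Let ${\cal N}_\chi(x)$ be the
mean number of eigenvalues with $|\mu_c|^2>x$. The distribution of the
$\mu_c$ is invariant under a common rotation. Averaging over its angle
we obtain
\begin{equation}
U_\chi(\zeta)\equiv\av{\ln|\det(\zeta-G-\sqrt\chi\,\omega)|}
=\Bigl\langle\sum_c\ln\max(|\zeta|,|\mu_c|)\Bigr\rangle
=M\ln|\zeta|+\frac12\int_{|\zeta|^2}^\infty
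{\cal N}_\chi(x)\frac{dx}{x}.                            \label{U}
\end{equation}
This function is continuous and subharmonic in $\zeta$, and grows
logarithmically.

Put $\varepsilon=(1-\kappa)/\kappa$. We claim that for any spectrum
obeying Eq.~(\ref{self})
\begin{equation}
\Phi(y)=M\ln\frac{\kappa}{\sqrt{\pi y}}
+\Bigl\langle U_0\bigl(\sqrt{\pi y}\,[\varepsilon-\xi(y)]\bigr)
\Bigr\rangle+o(1),\qquad y\to\infty,               \label{reduction}
\end{equation}
uniformly for $\kappa$ in a compact subset of $(0,\infty)$. The levels
enter here through one scalar variable only.

The difficulty in proving Eq.~(\ref{reduction}) is the singularity of
the logarithm. It is controlled by the Carbery-Wright inequality
\cite{CW}: a polynomial $F$ of degree at most $d$ in any number of
Gaussian variables satisfies
\begin{equation}
{\rm Prob}\bigl(|F|\le\delta\av{|F|^2}^{1/2}\bigr)\le C_d\,\delta^{1/d}.
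                                                         \label{CW}
\end{equation}
The inequality extends to mean square limits of such polynomials.
Suppose that a sequence $F_k$ of bounded degree converges in
distribution to $F$, and $F\ne0$ with probability one. Then
$\av{|F_k|^2}$ stays away from zero, and by Eq.~(\ref{CW}) also from
infinity. The variables $\ln|F_k|$ therefore have uniformly
exponential tails, and
\begin{equation}
\av{\ln|F_k|}\to\av{\ln|F|}.                             \label{logs}
\end{equation}

Now fix the levels and write
\begin{equation}
1-\kappa Z=\frac{\kappa}{\sqrt{\pi y}}\,(\zeta-X),\qquad
\zeta=\sqrt{\pi y}\,(\varepsilon-\xi),\qquad
X=\sum_jb_j(a_ja_j^T-1),
\end{equation}
where $b_j=\sqrt{\pi y}\,g_j$. For every configuration of levels,
\begin{equation}
\sum_j|b_j|^2=1+{\rm Re}\,\xi,\qquad \sum_jb_j^2=-y\xi',\qquad
|b_j|^2\le\frac{1}{\pi y}.                               \label{ward}
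\end{equation}
The first identity is essential, since it prevents $\zeta$ and $X$
from being small simultaneously. Consider the difference
$\Delta=\av{\ln|\det(\zeta-X)|}_a-U_0(\zeta)$ along an arbitrary
sequence of level configurations and couplings, with $y\to\infty$.
After passing to a subsequence, $\kappa$ converges and one of two
cases occurs.

(a) $|\zeta|\to\infty$. Since
$\sum|b_j|^2\le1+|\varepsilon|+|\zeta|/\sqrt{\pi y}$, we have
$X/\zeta\to0$ in probability. Equation (\ref{logs}) for
$\det(1-X/\zeta)$, together with Eq.~(\ref{U}), gives $\Delta\to0$.

(b) $\zeta$ converges. Then $\xi-\varepsilon\to0$, so that
$\sum|b_j|^2\to1/\kappa$, and we may assume that $\sum b_j^2$
converges as well. As $\max|b_j|\to0$, the Lindeberg theorem gives
$X\to\alpha_1G_1+\alpha_2G_2$. Here $G_{1,2}$ are independent GOE
matrices with unit off-diagonal variance, and
$|\alpha_1|^2+|\alpha_2|^2=1/\kappa$. The limiting determinant is a
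nonzero polynomial, so $\Delta$ has a finite limit by
Eq.~(\ref{logs}). If in addition $\xi\to0$ and $y\xi'\to0$, the limit
of $X$ is $G$, and $\Delta\to0$.

Thus for large $y$ the quantity $\Delta$ is bounded uniformly over
{\sl all} level configurations, and it tends to zero together with
$\xi$ and $y\xi'$. By Eq.~(\ref{decay}), $\av{\Delta}\to0$. This
proves Eq.~(\ref{reduction}).

Fluctuations of the levels can only increase the average in
Eq.~(\ref{reduction}). Indeed, for constant $\zeta$ and $\beta$, the
function $U_0(\zeta-\beta\xi(w))$ is subharmonic in $w$. Its average
does not depend on $E$ and hence is convex in $y$. By
Eq.~(\ref{decay}) the average tends to $U_0(\zeta)$ as $y\to\infty$. A
convex function with a finite limit at infinity lies above this limit,
so $\av{U_0(\zeta-\beta\xi(y))}\ge U_0(\zeta)$ for all $\zeta$,
$\beta$ and $y$. Consequently,
\begin{equation}
\Phi(y)\ge M\ln\frac{\kappa}{\sqrt{\pi y}}
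+U_0(\sqrt{\pi y}\,\varepsilon)+o(1).                    \label{lower}
\end{equation}

\subsection{Relation to the widths}

Let $P(\Gamma)$ be the mean number of resonances per unit energy with
$\Gamma_r>\Gamma$. The function $1/\det S$ is meromorphic, bounded by
one for $y>0$, and unimodular at $y=0$. It is therefore a Blaschke
product times an exponential \cite{garnett},
\begin{equation}
\ln|\det S|=\tau_0y+\sum_r\ln\left|\frac{w+w_r^*}{w-w_r}\right|,
\qquad\tau_0\ge0.                                     \label{blaschke}
\end{equation}
The integral of the $r$th term over $E$ is $\pi\min(2y,\Gamma_r)$. The
function $\ln|\det(1+\kappa Z)|$ is harmonic and lies between $0$ and
$M\kappa\|Z\|$. Its average is linear in $y$, and by Eq.~(\ref{decay})
it equals $M\ln(1+\kappa)$. According to Eq.~(\ref{lower}), $-\Phi$
grows at most logarithmically, so $\tau_0=0$ with probability one. The
average of Eq.~(\ref{blaschke}) becomes
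\begin{equation}
\Phi(y)=M\ln(1+\kappa)-\pi\int_0^{2y}P(\Gamma)\,d\Gamma.  \label{PhiP}
\end{equation}

To check the normalization, consider the phase of $\det S$ at real
energy. By Eq.~(\ref{blaschke}) its derivative is
$\sum_r\Gamma_r/[(E-E_r)^2+\Gamma_r^2/4]$, with the mean value
$2\pi P(0)$. On the other hand, $\det S=\exp(-2i\,\Tr\arctan K)$. This
trace is bounded by $\pi M/2$ and jumps by $\pi$ at each level, where
one eigenvalue of $K$ passes through infinity. The continuous phase
thus gains $2\pi$ per level, up to a bounded term. Hence $P(0)=1$, and
$P(\Gamma)$ is the probability of a width larger than $\Gamma$.

For $\kappa\ne1$ we have $\Phi(\infty)=M\ln|1-\kappa|$. The lower
bound follows from Eqs.~(\ref{U}) and (\ref{lower}), and the upper one
from $\Phi\le M\ln\av{\|1-\kappa Z\|}$. Equation (\ref{PhiP}) then
gives the Moldauer-Simonius relation \cite{MS},
\begin{equation}
\av{\Gamma}=-\frac{M}{2\pi}\ln(1-T).                     \label{MS}
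\end{equation}
For the moments of real order $n>1$ it gives
\begin{equation}
\av{\Gamma^n}=\frac{2^nn(n-1)}{2\pi}\int_0^\infty y^{n-2}\psi(y)\,dy,
\qquad
\psi(y)\equiv\Phi(y)-M\ln|1-\kappa|=\pi\int_{2y}^\infty P\,d\Gamma\ge0.
                                                       \label{moments}
\end{equation}

\section{Fluctuations of widths near perfect coupling}

\subsection{Distribution and moments}

Define the constants
\begin{equation}
C_n(\chi)=\frac{n}{(n-1)(2\pi)^n}
\Bigl\langle\sum_{c=1}^M|\mu_c|^{2n-2}\Bigr\rangle.      \label{Cn}
\end{equation}
The following statements hold for every $M$, on both sides of the
transition.

(A) {\sl Lower bound.} For any spectrum obeying Eq.~(\ref{self}) and
any $n>1$,
\begin{equation}
\liminf_{\kappa\to1}\,(1-T)^{n-1}\av{\Gamma^n}\ge C_n(0). \label{A}
\end{equation}

(B) {\sl Critical distribution.} For a diffusive spectrum, if
$\Gamma\to\infty$ and $2\pi(1-T)\Gamma\to x\in[0,\infty)$, then
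\begin{equation}
2\pi\Gamma\,P(\Gamma)\to{\cal N}_\chi(x).                 \label{B}
\end{equation}

(C) {\sl Critical moments.} For a diffusive spectrum and
$1<n<1+\nu/2$,
\begin{equation}
\lim_{\kappa\to1}\,(1-T)^{n-1}\av{\Gamma^n}=C_n(\chi).    \label{C}
\end{equation}
In particular, the GOE attains the bound (\ref{A}) for all $n$.

To prove (A), use the variable $x=\pi\varepsilon^2y$ in
Eq.~(\ref{moments}), and note that $\varepsilon^2\simeq4(1-T)$. At
fixed $x$ and $\kappa\to1$, Eqs.~(\ref{U}) and (\ref{lower}) give
$\liminf\psi\ge\Psi_0(x)$, where
\begin{equation}
\Psi_\chi(x)=\frac12\int_x^\infty{\cal N}_\chi(x')\frac{dx'}{x'},
\qquad\int_0^\infty x^{n-2}\Psi_\chi\,dx
=\frac{\av{\sum_c|\mu_c|^{2n-2}}}{2(n-1)^2}.
\end{equation}
Since $\psi\ge0$, Fatou's lemma yields Eq.~(\ref{A}).

To prove (B), set $y=\Gamma/2$, so that $\pi\varepsilon^2y\to x$.
Inserting Eq.~(\ref{clt}) into Eq.~(\ref{reduction}), we find for each
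$t>0$
\begin{equation}
\Phi(ty)-M\ln\frac{\kappa}{\sqrt{\pi y}}\to
U_\chi(\sqrt{tx})-\frac M2\ln t.                        \label{scaled}
\end{equation}
The left side is convex in $t$ by Eq.~(\ref{PhiP}). The right side is
differentiable because the eigenvalues have a density, see
Eq.~(\ref{AFS}) below. Hence the derivatives at $t=1$ converge as
well. They are $-\pi\Gamma P(\Gamma)$ and $-{\cal N}_\chi(x)/2$, which
gives Eq.~(\ref{B}).

For (C), Eq.~(\ref{scaled}) shows that $\psi\to\Psi_\chi(x)$, and it
remains to find an integrable majorant. We have
$\psi=\av{\ln|\det(1-Y)|}$ with $Y=(Z-1)/\varepsilon$. The higher
moments of a centered Gaussian quadratic form are bounded by powers of
its variance. Therefore Eqs.~(\ref{clt}) and (\ref{ward}) give
$\av{\|Y\|^\nu}\le Cx^{-\nu/2}$ for $y\ge1$. For an integer
$1\le k<\nu$, the average $\av{\Tr Y^k}$ is analytic in $w$, does not
depend on $E$ and vanishes at infinity. It is thus zero. Applying the
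elementary inequality
\begin{equation}
\ln|1-z|+{\rm Re}\sum_{1\le k<\nu}\frac{z^k}{k}\le C|z|^\nu
                                                         \label{weier}
\end{equation}
to the eigenvalues of $Y$, we obtain $\psi\le Cx^{-\nu/2}$. For small
$x$ we use instead
$\psi\le M\ln(1+\av{\|Y\|})\le M\ln(1+Cx^{-1/2})$. The last bound also
holds for $y<1$, since there $x<\pi\varepsilon^2$ and
$\psi\le M\ln[(1+\kappa)/|1-\kappa|]$. Dominated convergence now
proves Eq.~(\ref{C}).

At $x=0$, Eq.~(\ref{B}) gives $P\simeq M/2\pi\Gamma$. This tail, known
for the Gaussian ensembles \cite{FS,SFT}, is therefore common to all
diffusive spectra. The intrinsic dynamics determines how the tail is
cut off. For example, for one channel
\begin{equation}
P(\Gamma)\simeq\frac{1}{2\pi\Gamma}
\exp\left[-\frac{2\pi(1-T)\Gamma}{2+\chi}\right].
\end{equation}

\subsection{Variance}

Since $\omega$ is independent of $G$ and has zero mean,
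\begin{equation}
\Bigl\langle\sum_c|\mu_c|^2\Bigr\rangle
=\int_0^\infty{\cal N}_0(x)\,dx+M\chi.                   \label{shift}
\end{equation}
The mean eigenvalue density of $G$ was obtained in Ref.~\cite{AFS}. In
the variable $x=|\mu|^2$, and normalized to $M$, it can be written as
\begin{equation}
-{\cal N}_0'(x)=\frac{e^{-x}}{4}\left\{2e_M+
J\left[(M-1-x)e_M+\frac{2x^M}{(M-1)!}\right]\right\},    \label{AFS}
\end{equation}
where the incomplete gamma functions of that paper are expressed
through
\begin{equation}
e_M(x)=\sum_{l=0}^{M-1}\frac{x^l}{l!},\qquad
J(x)=\int_0^1dt\,(1-t)^{(M-1)/2}e^{xt/2}.
\end{equation}
The formula was derived for $M\ge2$. For $M=1$ it reduces to the
correct value $e^{-x/2}/2$. With the help of $xJ'=1+(x-M-1)J/2$, one
checks by differentiation that
\begin{equation}
{\cal N}_0(x)=e^{-x}\sum_{l=0}^{M-1}\frac{x^l}{l!}
\left[M-l+\frac x2J(x)\right].                           \label{N0}
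\end{equation}
Integrating this expression and using Eqs.~(\ref{C}) and
(\ref{shift}), we find
\begin{equation}
\av{\Gamma^2}\simeq\left(\frac{M}{2\pi}\right)^2
\frac{A_M+2\chi/M}{1-T},\qquad
A_M=1+\frac1M+\frac{1}{M^2}\sum_{l=1}^Ml\int_0^1
\frac{(1-t)^{(M-1)/2}}{(1-t/2)^{l+1}}\,dt.               \label{AM}
\end{equation}
Together with Eq.~(\ref{MS}), this proves Eq.~(\ref{main}) for every
diffusive spectrum. By (A), the same expression with $\chi=0$ is an
asymptotic lower bound for any self-averaging spectrum.

The first coefficients are
\begin{equation}
A_1=4,\qquad A_2=1+\frac\pi2,\qquad A_3=\frac{16+4\ln2}{9}.
\end{equation}
For large $M$, the inequality $\sqrt{1-t}\le1-t/2$ gives
$A_M=1+O(M^{-1}\ln M)$. Thus the critical amplitude tends to one as
channels are added, instead of decreasing as $1/M$.

In terms of the coupling, the divergence in Eq.~(\ref{main}) is
$(1-\kappa)^{-2}\ln^{-2}|1-\kappa|$. For $M=2$ and $\chi=0$ we recover
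the factor $2+\pi$ that was extracted in Ref.~\cite{CIZB} from the
supersymmetry result \cite{SFT}. This is an independent check of the
calculation. The squared logarithm, printed in the numerator in the
preprint of Ref.~\cite{CIZB}, belongs in the denominator, as it comes
from $\av{\Gamma}^2$.

The critical variance for a Poissonian spectrum exceeds that for the
GOE by the factor $1+2/(MA_M)$. This is $3/2$ for one channel and
$(4+\pi)/(2+\pi)$ for two. What matters is the long-range rigidity of
the spectrum. In particular, equidistant levels give the same leading
term as the GOE, although their spacing distribution is quite
different.

\section{Large number of channels}

We now fix $\kappa\ne1$ and let $M\to\infty$. The natural unit is the
Weisskopf width $\Gamma_W=MT/2\pi$.

(D) {\sl Many-channel limit.} For any spectrum obeying
Eq.~(\ref{self}),
\begin{equation}
P(\tau\Gamma_W)\to\frac1T\left(\frac1\tau-1+T\right),\qquad
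1\le\tau\le\frac{1}{1-T},                                \label{D}
\end{equation}
and
\begin{equation}
\liminf_{M\to\infty}\frac{\Var(\Gamma)}{\av{\Gamma}^2}\ge
\frac{T^2}{(1-T)\ln^2(1-T)}-1>0.                         \label{D2}
\end{equation}
For a diffusive spectrum the limit exists and equals this bound.

The law (\ref{D}) is known for the Gaussian ensembles \cite{haake,FS}.
Our point is that it requires no intrinsic chaos. We use Girko's
Hermitization method, see Ref.~\cite{BC}, to find the limit of
$\ell_M(u)=M^{-1}\ln|\det B|$, where $B=1-\kappa Z(Mu)$ and $u>0$.

By Eqs.~(\ref{self}) and (\ref{decay}), the measure
$M^{-1}\sum_j\delta(t-E_j/M)$ tends locally to the uniform one and
$\xi(Mu)\to0$, both in probability. Passing to subsequences, we may
treat the levels as fixed and having these two properties. Then
\begin{equation}
|g_j|\le\frac CM,\qquad\sum_j|g_j|^2\le\frac CM,\qquad
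|g_j|\ge\frac cM\ \ \mbox{for at least $3M$ levels}.     \label{gs}
\end{equation}
By the first identity (\ref{ward}), the total mass of the measure
$M\sum_j|g_j|^2\delta(t-E_j/M)$ converges to that of its local limit.
Hence none of this mass escapes to infinity.

\subsection{Regularized determinant}

For $\eta>0$ introduce the resolvent
\begin{equation}
{\cal R}=\begin{pmatrix}-i\eta&B\\B^\dagger&-i\eta\end{pmatrix}^{-1},
\qquad Q=\begin{pmatrix}ip&q^*\\q&ip\end{pmatrix},\qquad
p(\eta)=\frac\eta M\Tr\frac{1}{\eta^2+BB^\dagger},
\end{equation}
where $Q$ consists of the traces of the four blocks of ${\cal R}$
divided by $M$. For $|E_j|>M\ln M$ we may replace $a_ja_j^T$ by the
unit matrix. The mean square Hilbert-Schmidt norm of the change of $B$
is $o(M)$, so the change of $Q$ is $o(1)$. For the remaining levels
$\sum|g_j|=O(\ln M)$.

The level $j$ contributes the term $-M^{-1}h_j^{-1}\otimes a_ja_j^T$
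to ${\cal R}^{-1}$. Here $h_j$ is the off-diagonal Hermitian
$2\times2$ matrix with the lower element $\pi(u-iE_j/M)/\kappa$.
Removal of this term changes $Q$ by $O(|g_j|)$, so the variance of $Q$
is $O(1/M)$ by the Efron-Stein inequality. The resolvent
${\cal R}^{(j)}$ without this term is independent of $a_j$, whence
$M^{-1}a_j^T{\cal R}^{(j)}a_j=\av{Q}_a+O(M^{-1/2})$ in all moments.
The resolvent identity now gives
\begin{equation}
M^{-1}h_j^{-1}\,a_j^T{\cal R}a_j=(h_j-Q)^{-1}Q+O(M^{1/2}|g_j|),
\end{equation}
with $Q$ replaced by its average. The inverse matrices here are
bounded, since $\av{p}_a\ge\eta/(\eta^2+M^{-1}\av{\Tr BB^\dagger}_a)$.
Taking the block traces of ${\cal R}^{-1}{\cal R}=1$, we accumulate an
error $O(M^{-1/2}\ln M)$. Every limit point of $Q$ therefore obeys
\begin{equation}
Q^{-1}=\begin{pmatrix}-i\eta&1\\1&-i\eta\end{pmatrix}
-{\rm P.v.}\int dt\,[h(t)-Q]^{-1},
\end{equation}
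where $h(t)$ is $h_j$ at $E_j=Mt$. In passing to the integral, the
part $\sum_jh_j^{-1}$ is handled by $\xi\to0$, and the rest decays as
$t^{-2}$. The integration is elementary. It shows that $q$ is real and
\begin{equation}
\frac{p}{p^2+q^2}=\eta+\frac{\kappa p}{R},\qquad
\frac{q}{p^2+q^2}=1-\frac{\kappa v}{R},\qquad
v=\frac{\pi u}{\kappa}-q,\qquad R=\sqrt{p^2+v^2}.        \label{dyson}
\end{equation}
For large $\eta$ the solution with $\|Q\|\le1/\eta$ is unique, by
contraction. Analyticity in $\eta$ then implies the convergence of $Q$
for all $\eta>0$. The limit of $(2M)^{-1}\ln\det(\eta^2+BB^\dagger)$
is
\begin{equation}
{\cal L}(\eta)=q+\eta p-1-\tfrac12\ln(p^2+q^2)+\kappa R-\pi u.
                                                         \label{L}
\end{equation}
Indeed, Eqs.~(\ref{dyson}) make this expression stationary in $p$ and
$q$. Hence $d{\cal L}/d\eta=p$, while ${\cal L}-\ln\eta\to0$ at
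infinity, as required.

Let $\eta\to0$. By Eqs.~(\ref{dyson}), $(p^2+q^2)^{-1/2}$ lies between
$|1-\kappa|-\eta$ and $1+\kappa+\eta$, and $R\ge\kappa(p^2+q^2)$.
Define $u_\pm=\kappa/[\pi(1\mp\kappa)^2]$. A limit point with $p=0$
has $q=1/(1\mp\kappa)$ for $\pm v>0$. The inequality for $R$ then
requires $u\ge u_+$ or $u\le u_-$, respectively. A limit point with
$p>0$ has $R=\pi u$, $p^2+q^2=\pi u/\kappa$ and
$2q=1+\pi u(1/\kappa-\kappa)$, which is possible only for
$u_-<u<u_+$. Therefore
\begin{equation}
\ell(u)\equiv{\cal L}(0)=\begin{cases}
\ln(1+\kappa)-2\pi u,&u\le u_-,\\
\frac12\left[\pi u(1-\kappa)^2/\kappa-1-\ln(\pi u/\kappa)\right],
&u_-<u<u_+,\\
\ln|1-\kappa|,&u\ge u_+.\end{cases}                      \label{ell}
\end{equation}

\subsection{Small singular values}

To conclude that $\ell_M\to\ell$ we must interchange the limits
$M\to\infty$ and $\eta\to0$. At finite $M$, with all amplitudes
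restored, the regularization changes $\ell_M$ by
$\int_0^\eta p(\eta')d\eta'$. We show that this integral is small.

Let $B_1$ be $B$ without its first row and column, and $f$ the first
column without its first element. Let ${\bf A}$ be the matrix of
amplitudes $a_j^c$ with $c\ge2$, let $a^1$ be the vector of the
$a_j^1$, and put ${\bf g}={\rm diag}(g_j)$. At fixed ${\bf A}$, the
vector $f=-\kappa{\bf A}^T{\bf g}a^1$ is Gaussian. Equation (\ref{gs})
and the standard bounds for Gaussian sample covariance matrices
\cite{vershynin} give
\begin{equation}
c/M\le{\bf A}^T|{\bf g}|^2{\bf A}\le C/M,                \label{gram}
\end{equation}
except with probability $O(e^{-cM})$.

By the Schur complement formula and the symmetry of $B$,
$|{\cal R}_{11}|\le1/(\eta+V)$, where
$V=\eta f^\dagger(\eta^2+B_1B_1^\dagger)^{-1}f$. Put
$p_1=(\eta/M)\Tr(\eta^2+B_1B_1^\dagger)^{-1}$. By interlacing,
$|p-p_1|\le C/M\eta$. Under the condition (\ref{gram}), the mean of
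$V$ over $a^1$ is $\bar V\ge cp_1$, and its variance is at most
$C\bar V/M\eta$. By Chebyshev's inequality, the mean of
$p_1/(\eta+V)$ is then at most $C+C/M\eta^2$. Since the channels are
equivalent,
\begin{equation}
\av{p^2}_a=\av{p\,{\rm Im}\,{\cal R}_{11}}_a\le C
\qquad\mbox{for }\eta\ge M^{-1/2}.                      \label{wegner}
\end{equation}

Next, the first column of $B^{-1}$ is $(1,-B_1^{-1}f)/F$, where
\begin{equation}
F=1-\kappa\,(a^1)^T{\cal G}a^1,\qquad
{\cal G}={\bf g}+\kappa\,{\bf gA}B_1^{-1}{\bf A}^T{\bf g}.
\end{equation}
The rank of ${\cal G}-{\bf g}$ is less than $M$. For the
Hilbert-Schmidt norms, Eq.~(\ref{gs}) thus gives
$\|{\cal G}\|_2\ge cM^{-1/2}$ and $\|{\bf g}\|_2\le C\|{\cal G}\|_2$.
Equation (\ref{gram}) then gives
$\|B_1^{-1}\|_2\le CM\|{\cal G}\|_2$. It follows that the mean square
of the vector $(1,-B_1^{-1}f)$ over $a^1$ is at most
$CM\|{\cal G}\|_2^2$, while that of $F$ is at least
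$2\kappa^2\|{\cal G}\|_2^2$. Apply Markov's inequality to the vector,
and Eq.~(\ref{CW}) with $\delta=M^{-4}$ to $F$. The norm of the column
is then at most $CM^{11/2}$, except with probability $O(M^{-2})$.
Hence $\|B^{-1}\|\le CM^6$ with probability $1-O(1/M)$.

We divide $\int_0^\eta p\,d\eta'$ into three parts. The part
$\eta'>M^{-1/2}$ has a mean of at most $C\eta$, by Eq.~(\ref{wegner}).
Since $\eta'p(\eta')$ is increasing, the part $M^{-7}<\eta'<M^{-1/2}$
has a mean $O(M^{-1/2}\ln M)$. The remaining part tends to zero
because $p\le\eta'\|B^{-1}\|^2$. This proves that
$\ell_M(u)\to\ell(u)$ in probability.

\subsection{Distribution of widths}

By stationarity, the same convergence holds at every complex point
$u+it$. The functions $\ell_M$ are subharmonic. They lie below the
positive harmonic functions $M^{-1}\ln|\det(1+\kappa Z)|$, whose mean
is $\ln(1+\kappa)$, so by Harnack's inequality they are locally
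bounded above in probability. The compactness theorem for subharmonic
functions \cite{hormander} turns their convergence into local $L^1$
convergence in probability. Their Laplacians, which count the
resonances, converge as well. By Fatou's lemma, any limit of the
distribution of $\Gamma_r/2M$ is bounded below by the measure
$\ell''(u)du/2\pi$. This measure has unit mass, so it is the limit.
Equation (\ref{D}) is the resulting relation
$P(2Mu)\to-\ell'(u)/2\pi$.

The second moment of the law (\ref{D}) is $\Gamma_W^2/(1-T)$. Fatou's
lemma and Eq.~(\ref{MS}) therefore give Eq.~(\ref{D2}).

For a diffusive spectrum we can take $2<\nu\le4$. Expanding the fourth
power of $X$ and using Eq.~(\ref{ward}), we get
$\av{\Tr(XX^\dagger)^2}\le C(M^3+M^4/y)$. H\"older's inequality and
Eq.~(\ref{clt}) then give
$\av{\Tr(YY^\dagger)^{\nu/2}}\le CMu^{-\nu/2}$ for $u\ge1$. By Weyl's
inequality between eigenvalues and singular values,
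Eq.~(\ref{weier}) yields $\psi(Mu)/M\le Cu^{-\nu/2}$ uniformly in $M$.
According to Eq.~(\ref{moments}), $\Gamma_r/M$ then has a bounded
moment of order higher than two. The second moment converges, which
completes the proof of (D).

\section{Conclusions}

We have derived the fluctuations of resonance widths in two limits,
$\kappa\to1$ at any number of channels and $M\to\infty$ at any
$\kappa\ne1$, without assuming intrinsic chaos. The relative variance
diverges at the superradiance transition for every self-averaging
spectrum, at least as fast as for the GOE. For diffusive spectra the
broad resonances are described by the eigenvalues of an $M\times M$
complex symmetric Gaussian matrix. The intrinsic dynamics adds to this
matrix a random scalar whose variance is the level compressibility.
This gives Eq.~(\ref{main}) and accounts for the growth of the
fluctuations toward regular motion observed in Ref.~\cite{CIZB}. With
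many channels the dependence on the spectrum disappears, but the
fluctuations remain. Close to perfect coupling, the approximation of
equal widths therefore fails for any number of channels.

The results refer to the infinite resonance model. In a finite system
the divergence is cut off, and we have not estimated the corrections
to the limiting formulas. For the two-body random ensemble the
stationary local statistics are an input, as we do not derive them, or
the value of $\chi$, from the interaction strength. It would be of
interest to find the variance for a non-chaotic spectrum at finite $M$
and arbitrary $\kappa$, and to include correlations between the decay
amplitudes and the intrinsic dynamics.

\end{document}
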